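\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pb}{{\overline{\mathfrak{p}}}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
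\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Char}{{\rm Char}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Nm}{{\rm N}}

\begin{document}

\title[Doubly-signed Selmer groups at supersingular primes]{On the doubly-signed Selmer groups of elliptic curves at supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\bQ$ be an elliptic curve without complex multiplication, let $K$ be an imaginary quadratic field of discriminant prime to the conductor of $E$, and let $p$ be an odd good prime with $a_p=0$ which splits in $K$. We prove that all four doubly-signed Selmer groups of $E$ over the $\bZ_p^2$-extension of $K$ are cotorsion, as conjectured by Kim and B\"uy\"ukboduk--Lei. Under the Heegner hypothesis, we show that the two groups of mixed sign have $\mu$-invariant zero, with no condition on the rank or on the size of $p$. We also prove Mazur's growth number conjecture for all but finitely many $\bZ_p$-extensions of $K$, and for the two that are ramified at a single prime.
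\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $E/\bQ$ be an elliptic curve of conductor $N$, and let $K$ be an imaginary quadratic field whose discriminant $D$ is prime to $N$. Let $p\nmid 2N$ be a prime such that
\[
a_p(E)=0\quad\textrm{and}\quad p\cO_K=\pp\pb\ \textrm{ splits.}
\]
For $p\geqslant 5$ the first condition just says that $E$ is supersingular at $p$. Let $K_\infty$ be the $\bZ_p^2$-extension of $K$, and put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\bZ_p[[\Gamma]]$.

The classical Selmer group of $E$ over $K_\infty$ has positive $\Lambda$-corank. Following Kobayashi \cite{Kob}, one shrinks it by imposing a plus or a minus condition at each of $\pp$ and $\pb$. This was done by Kim \cite{Kim}, and for more general modular forms by B\"uy\"ukboduk--Lei \cite{BL}. We write $X^{\bullet,\circ}$, with $\bullet,\circ\in\{+,-\}$, for the Pontrjagin duals of the four resulting groups. Their analytic counterparts in \cite{BL,CCSS} are the elements
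\[
\mathfrak{L}_p^{\bullet,\circ}=\Col_{\pb}^\circ(\mathcal{BF}^\bullet)\in\Lambda,
\]
where $\Col^\pm_\pp$ and $\Col^\pm_\pb$ are the signed Coleman maps and $\mathcal{BF}^\bullet$ is a suitably normalized Beilinson--Flach class killed by $\Col^\bullet_\pp$.

\begin{conj}[Kim, B\"uy\"ukboduk--Lei]\label{conj:IMC}
For all four pairs $(\bullet,\circ)$, the $\Lambda$-module $X^{\bullet,\circ}$ is torsion and $\mathfrak{L}_p^{\bullet,\circ}$ generates its characteristic ideal.
\end{conj}

Work on this conjecture has concentrated on equal signs. In that case the restriction to the cyclotomic line is governed by the signed Selmer groups over $\bQ$ of $E$ and of its twist by $K$, so the theorems of Kato and Rohrlich apply; see Castella--\c{C}iperiani--Skinner--Sprung \cite{CCSS}, Burungale--Skinner--Tian--Wan \cite{BSTW}, and Castella--Liu--Wan \cite{CLW}. For mixed signs the cyclotomic restriction of $\mathfrak{L}_p^{\bullet,\circ}$ is a sum of two products of $p$-adic $L$-functions \cite[\S3.2]{CCSS}, and these might cancel. Accordingly, torsionness in the mixed case has been taken as a hypothesis or deduced from further conditions, as in \cite{LS,RS}. Our first result removes this hypothesis.

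\begin{ThmA}
Assume that $E$ does not have complex multiplication. Then $X^{\bullet,\circ}$ is $\Lambda$-torsion for all $\bullet,\circ\in\{+,-\}$. Moreover, if $Z$ is a nonzero Iwasawa cohomology class of $T_pE$ over $K_\infty$ with $\Col^\bullet_\pp(Z)=0$, then $\Col^+_\pb(Z)$ and $\Col^-_\pb(Z)$ are both nonzero, and
\[
\Col_\pb^-(Z)\cdot\Char_\Lambda(X^{\bullet,+})=\Col_\pb^+(Z)\cdot\Char_\Lambda(X^{\bullet,-}).
\]
In particular, Conjecture~\ref{conj:IMC} holds for $(\bullet,-\bullet)$ if and only if it holds for $(\bullet,\bullet)$.
\end{ThmA}

Our second result concerns $\mu$-invariants. Perrin-Riou and Pollack \cite[Conj.~6.3]{Pol} conjectured that the signed $\mu$-invariants over the cyclotomic $\bZ_p$-extension of $\bQ$ vanish. He--Yan \cite{HY} recently proved this for $p\leqslant 3$, but it is open for a general prime $p\geqslant 5$. We prove an analogue over $K_\infty$ which holds at every $p$ as above.

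\begin{ThmB}
Assume that:
\begin{itemize}
\item[(i)] every prime factor of $N$ splits in $K$;
\item[(ii)] $D$ is odd and $D\neq -3$.
\end{itemize}
Then $X^{+,-}$ and $X^{-,+}$ are $\Lambda$-torsion, and their characteristic ideals are not divisible by $p$. Moreover, for all but finitely many $\bZ_p$-extensions $L/K$, the fine Selmer group of $E$ over $L$ is cofinitely generated over $\bZ_p$.
\end{ThmB}

\begin{rem}
Theorem~B needs no hypothesis on the rank of $E(K)$, the image of the Galois representation, the Tamagawa numbers, or the class number of $K$. For equal signs, anticyclotomic methods give $\mu=0$ when the root number of $E/K$ is $+1$, under the hypotheses of Pollack--Weston \cite{PW}. Under (i) the root number is $-1$, and Heegner points force the groups of equal sign to have positive corank on the anticyclotomic line.
\end{rem}

\subsection{Outline of the proofs}

For each pair of signs we construct an element $\cD^{\bullet,\circ}\in\Lambda$ which is a multiple of the characteristic power series of $X^{\bullet,\circ}$ and which is compatible with specialization. We then restrict it to the anticyclotomic line. Let $\epsilon_K$ be the quadratic character of $K$. The proof of Theorem~A depends on whether:
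\begin{itemize}
\item $\epsilon_K(N)=+1$: the \emph{indefinite} case, or
\item $\epsilon_K(N)=-1$: the \emph{definite} case.
\end{itemize}
At a suitable anticyclotomic character, a class of mixed sign is finite at $\pp$ and lies in a complement of the finite line at $\pb$. In the indefinite case we show that it is zero by pairing it with a Heegner point. In the definite case we pair it with its own complex conjugate, and find that it must also belong to a Selmer group of equal sign. This use of the symmetry of the Tate pairing is familiar from parity arguments such as those of Poonen--Rains \cite{PR}.

For Theorem~B we run the indefinite argument modulo $p$. Hsieh's theorem on the $\mu$-invariant of the $p$-adic $L$-function of Bertolini--Darmon--Prasanna shows that two consecutive Heegner points generate, locally at $p$ and modulo $p$, a module which is far from cyclic. By reciprocity, a residual class of mixed sign is then locally trivial, and a single Kolyvagin prime shows that it is zero. Descents of this kind in anticyclotomic towers go back to Bertolini \cite{Ber}; at supersingular primes see \c{C}iperiani \cite{Cip}, Matar \cite{Mat}, and Castella--Wan \cite{CW}.

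\subsection{Applications to Mordell--Weil groups}

One reason to study all four groups is the following case of Mazur's growth number conjecture, stated in \cite[\S18]{Maz} for ordinary primes and considered in \cite{LS} for supersingular ones.

\begin{conj}[Mazur]\label{conj:Mazur}
If $E$ does not have complex multiplication, then $E(L)$ is finitely generated for every $\bZ_p$-extension $L/K$ other than the anticyclotomic one.
\end{conj}

For the cyclotomic extension this is due to Kato and Rohrlich. We first treat the two extensions ramified at a single prime, for which bounded growth is stated as an expectation in \cite[\S3]{Growth}. Here the reduction may be ordinary or supersingular, and several primes may ramify at once.

\begin{ThmC}
Assume that $E$ does not have complex multiplication. Let $\pp_1,\dots,\pp_s$ be primes of $K$ above distinct rational primes which split in $K$, and let $\mathfrak{m}$ be a nonzero ideal of $\cO_K$, all of these being prime to $N$. Then $E$ has finitely generated Mordell--Weil group over the ray class field of $K$ of conductor $\mathfrak{m}(\pp_1\cdots\pp_s)^\infty$.
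\end{ThmC}

This comes from combining a theorem of Bertolini--Darmon--Rotger \cite{BDR} with a nonvanishing result proved by Rohrlich's method \cite{Roh}. For a single prime, the analytic step is essentially due to Kwon--Sun \cite{KS}.

The other $\bZ_p$-extensions are controlled by the doubly-signed groups. The mixed signs are needed for those whose characters have conductor exponents of opposite parity at $\pp$ and $\pb$. From Theorem~A we obtain the following result, whose first part makes the rank bound of Lei--Sprung \cite{LS} unconditional in our setting.

\begin{ThmD}
Assume that $E$ does not have complex multiplication.
\begin{enumerate}
\item Let $F_n$ be the fixed field of $\Gamma^{p^n}$, of degree $p^{2n}$ over $K$. Then ${\rm Sel}_{p^\infty}(E/F_n)$ has $\bZ_p$-corank $O(p^n)$.
\item For all but finitely many $\bZ_p$-extensions $L/K$, the corank of ${\rm Sel}_{p^\infty}(E/F)$ is bounded as $F$ runs over the layers of $L$, and $E(L)$ is finitely generated.
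\end{enumerate}
\end{ThmD}

These results fall short of the conjectures that motivate them. We prove no new case of the equality in Conjecture~\ref{conj:IMC} for equal signs, Theorem~B does not reach the cyclotomic $\mu$-invariant, and we do not determine the finite exceptional set in Theorem~D.

\vspace{0.1in}
\emph{Notations.} We put $T=T_pE$ and $V=T\otimes\bQ_p$. The letter $\qq$ stands for either of $\pp,\pb$, and $G_\Sigma$ is the Galois group of the maximal extension of $K$ unramified outside $Np$. We write $K_n$ for the layer of degree $p^n$ of the anticyclotomic $\bZ_p$-extension of $K$, and put $G_n=\Gal(K_n/K)$, $\Gamma^\ac=\varprojlim G_n$, $\Lambda^\ac=\bZ_p[[\Gamma^\ac]]$ and $K_{n,\qq}=K_n\otimes_KK_\qq$. We fix a complex conjugation $\tau$. The localization of a class $x$ at $v$ is $x_v$, and $\varphi$ is Euler's function.

\section{Preliminaries}

\subsection{Signed Coleman maps}

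\begin{lem}\label{lem:image}
Let $F/K$ be a finite abelian extension. Then $E(F_w)[p]=0$ for all $w\mid p$. If $[F:K]$ is a power of $p$, then the image of $G_F$ in ${\rm Aut}(E[p])$ is absolutely irreducible and contains $-1$.
\end{lem}

\begin{proof}
By \cite[Prop.~12]{Ser}, the image of $G_{K_\qq}=G_{\bQ_p}$ is the normalizer of a non-split Cartan subgroup. This group is non-abelian and absolutely irreducible, contains $-1$, and has order prime to $p$. Both assertions follow.
\end{proof}

Let $\bT=T\otimes_{\bZ_p}\Lambda$, where $G_K$ acts on $\Lambda$ through the inverse of the tautological character. For a $\Lambda$-algebra $A$ put $\bT_A=\bT\otimes_\Lambda A$. We only use the cases where $A$ is a quotient of $\Lambda$, or $A=\bQ_p(\chi)$ for a finite order character $\chi$ of $\Gamma$. In the latter case we write $V_\chi$ for $\bT_A$.

The complexes $R\Gamma(G_\Sigma,\bT)$ and $R\Gamma(K_v,\bT)$ are perfect, and their formation commutes with derived base change to such $A$ \cite[Prop.~1.6.5]{FK}. By Lemma~\ref{lem:image}, local duality and the Euler characteristic formula, the cohomology of $E[p]$ over $K_\qq$ is two-dimensional and lies in degree $1$. Hence
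\[
H_\qq:=H^1(K_\qq,\bT)
\]
is free of rank $2$ over $\Lambda$, we have $R\Gamma(K_\qq,\bT)\simeq H_\qq[-1]$, and $H^1(K_\qq,\bT_A)=H_\qq\otimes_\Lambda A$.

\begin{defn}
If a finite order character $\chi$ of $\Gamma$ is ramified at $\qq$, with conductor exponent $k$, its \emph{sign at $\qq$} is $(-1)^k$. Note that $k\geqslant 2$, since $\chi$ has $p$-power order.
\end{defn}

The Bloch--Kato subspace $H^1_f(K_\qq,V_\chi)$ is a line in the plane $H^1(K_\qq,V_\chi)$, and its annihilator under the Tate pairing is $H^1_f(K_\qq,V_{\chi^{-1}})$. We need only the following known properties of the Coleman maps.

\begin{prop}\label{prop:Col}
The signed Coleman maps $\Col^\pm_\qq:H_\qq\rightarrow\Lambda$ are $\Lambda$-linear and have finite cokernel. If $\chi$ has sign $\bullet$ at $\qq$, then the specialization
\[
\Col^\bullet_\qq:H^1(K_\qq,V_\chi)\longrightarrow\bQ_p(\chi)
\]
has kernel $H^1_f(K_\qq,V_\chi)$.
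\end{prop}

\begin{proof}
For the construction and the cokernel, see \cite[\S2.3, Thm.~2.12]{BL} and \cite[\S2.1]{CCSS}. The maps there take values in a free $\Lambda$-module of rank one, of which we fix a basis. They factor the two-variable regulator map of Loeffler--Zerbes through a logarithmic matrix. At a ramified $\chi$, the regulator has the same kernel as the dual exponential \cite[Thm.~4.15]{LZ}, namely $H^1_f$. When $a_p=0$ the logarithmic matrix is antidiagonal, and up to units and nonzero constants its entries are Pollack's half-logarithms \cite{Pol}. Exactly one of these vanishes at $\chi$, according to the sign. We label the two maps accordingly.
\end{proof}

We use the symbol $\Col^\pm_\qq$ also for base changes of these maps, and for their composites with localization at $\qq$.

\subsection{Doubly-signed Selmer groups}

Let $\bA={\rm Hom}_{\rm cts}(\bT,\mu_{p^\infty})$.

\begin{defn}
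The module $X^{\bullet,\circ}$ is the Pontrjagin dual of the group of classes in $H^1(G_\Sigma,\bA)$ which are trivial at all $v\mid N$, orthogonal to $\ker\Col^\bullet_\pp$ at $\pp$, and orthogonal to $\ker\Col^\circ_\pb$ at $\pb$. Requiring triviality at $\pb$ instead defines $X^{\bullet,{\rm str}}$. For $A$ as above we also put
\[
S^{\bullet,\circ}(A)=\{x\in H^1(G_\Sigma,\bT_A):\Col^\bullet_\pp(x)=\Col^\circ_\pb(x)=0\},
\]
and we write $S^{\bullet,\circ}(\chi)$ when $A=\bQ_p(\chi)$.
\end{defn}

A prime $v\mid N$ does not split completely in $K_\infty$, so the unramified subgroup of $H^1(K_v,\bA)$ is zero. Thus it makes no difference if, as in \cite{CCSS}, the classes are only required to be unramified at $v$.

For $v\nmid p$ we have $H^0(K_v,V_{\chi^{\pm1}})=0$, because $E$ has finite torsion over local fields, and therefore $H^1(K_v,V_\chi)=0$. So Proposition~\ref{prop:Col} gives
\begin{equation}\label{eq:BK}
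S^{\bullet,\circ}(\chi)=H^1_f(K,V_\chi)\quad\textrm{if $\chi$ has sign $\bullet$ at $\pp$ and sign $\circ$ at $\pb$.}
\end{equation}

\section{Two-variable Iwasawa theory}

\subsection{Signed determinants}

\begin{prop}\label{prop:det}
There are an integer $r$ and elements $\cD^{\bullet,\circ}\in\Lambda$ with the following properties.
\begin{enumerate}
\item $H^1(G_\Sigma,\bT_A)$ embeds in $A^{r+2}$, and $H^2(G_\Sigma,\bT_A)$ is killed by $\cD^{\bullet,\circ}$.
\item If $A$ is a domain, then $S^{\bullet,\circ}(A)=0$ if and only if $\cD^{\bullet,\circ}$ has nonzero image in $A$.
\item If $\cD^{\bullet,\circ}\neq0$, then $X^{\bullet,\circ}$ is $\Lambda$-torsion and its characteristic ideal divides $\cD^{\bullet,\circ}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r=\dim H^2(G_\Sigma,E[p])$. Since $E(K)[p]=0$, Tate's Euler characteristic formula gives $\dim H^1(G_\Sigma,E[p])=r+2$. So $R\Gamma(G_\Sigma,\bT)$ is represented by a complex $\Lambda^{r+2}\rightarrow\Lambda^r$ in degrees $1$ and $2$. Each composite
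\[
R\Gamma(G_\Sigma,\bT)\longrightarrow H_\qq[-1]\xrightarrow{\Col^\pm_\qq}\Lambda[-1]
\]
is represented by a linear form on $\Lambda^{r+2}$. Adjoining to the differential the forms attached to $\Col^\bullet_\pp$ and $\Col^\circ_\pb$, we get a map
\[
d:\Lambda^{r+2}\longrightarrow\Lambda^r\oplus\Lambda^2.
\]
Put $\cD^{\bullet,\circ}=\det d$. The kernel of $d\otimes A$ is $S^{\bullet,\circ}(A)$, and its cokernel surjects onto $H^2(G_\Sigma,\bT_A)$. This proves (1) and (2).

The cokernel of $d$ is an extension of $H^2(G_\Sigma,\bT)$ by the cokernel $C$ of
\[
(\Col^\bullet_\pp,\Col^\circ_\pb):H^1(G_\Sigma,\bT)\longrightarrow\Lambda^2.
\]
On the other hand, the Poitou--Tate sequence
\[
H^1(G_\Sigma,\bT)\longrightarrow{\rm Im}(\Col^\bullet_\pp)\oplus{\rm Im}(\Col^\circ_\pb)\longrightarrow X^{\bullet,\circ}\longrightarrow H^2(G_\Sigma,\bT)
\]
exhibits $X^{\bullet,\circ}$ as an extension of a submodule of $H^2(G_\Sigma,\bT)$ by a submodule of $C$. Comparing ranks, and lengths at height one primes, gives (3).
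\end{proof}

\subsection{Main conjectures}

The next argument is the usual comparison by global duality, as in \cite[\S3.4]{CCSS}.

\begin{prop}\label{prop:equiv}
Suppose that $\cD^{\bullet,+}$ and $\cD^{\bullet,-}$ are nonzero, and let $Z\in H^1(G_\Sigma,\bT)$ be a nonzero class with $\Col^\bullet_\pp(Z)=0$. Then $\Col^\circ_\pb(Z)\neq0$ for both signs $\circ$, and the fractional ideal
\[
\Col^\circ_\pb(Z)^{-1}\cdot\Char_\Lambda(X^{\bullet,\circ})
\]
does not depend on $\circ$.
\end{prop}

\begin{proof}
Let $S^\bullet$ be the kernel of $\Col^\bullet_\pp$ on $H^1(G_\Sigma,\bT)$. By Proposition~\ref{prop:det}(2), the map $\Col^\circ_\pb$ is injective on $S^\bullet$, which gives the first claim. Poitou--Tate duality then yields an exact sequence of torsion modules
\[
0\longrightarrow\frac{S^\bullet}{\Lambda Z}\longrightarrow\frac{{\rm Im}(\Col^\circ_\pb)}{\Lambda\cdot\Col^\circ_\pb(Z)}\longrightarrow X^{\bullet,\circ}\longrightarrow X^{\bullet,{\rm str}}\longrightarrow0.
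\]
By Proposition~\ref{prop:Col}, the second term has characteristic ideal generated by $\Col^\circ_\pb(Z)$. The first and last terms do not depend on $\circ$.
\end{proof}

\subsection{Nonvanishing in split-prime towers}

This subsection is independent of $p$, and is used only for Theorem~C.

\begin{thm}\label{thm:nonvan}
Under the hypotheses of Theorem~C, we have $L(E/K,\chi,1)\neq0$ for all but finitely many finite order Hecke characters $\chi$ of $K$ of conductor dividing $\mathfrak{m}(\pp_1\cdots\pp_s)^\infty$.
\end{thm}

\begin{proof}
We may assume that $\mathfrak{m}$ is prime to the $\pp_i$. Let $\ff$ be the conductor of $\chi$ and put $q=\Nm\ff$. It suffices to treat large $q$. Implied constants may depend on $E$, $K$, $\mathfrak{m}$, the $\pp_i$, and a small $\varepsilon>0$.

\emph{The family.} For large $q$ we have $\ff\neq\overline{\ff}$, so the theta series of $\chi$ is a cusp form of weight one, of level prime to $N$. By Shimura's algebraicity theorem for Rankin--Selberg values \cite[Thm.~3]{Shi}, the vanishing of $L(E/K,\chi,1)$ depends only on the Galois orbit of $\chi$.

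Let $m$ be the order of $\chi$. The groups $\cO_{K,\pp_i}^\times$ have procyclic open subgroups, pro-$p_i$ for distinct primes $p_i$, so $m\gg q$. The product $m_0$ of the primes dividing $m$ is bounded. Let $\Psi$ be the group generated by $\chi^{m_0}$. For $\psi\in\Psi$, the character $\chi\psi$ is a power of $\chi$ with exponent prime to $m$. It is thus a Galois conjugate of $\chi$, and has conductor $\ff$. The ray class group modulo $\ff$ has order $O(q)$, so the common kernel $B$ of the characters in $\Psi$ has bounded order $b$. We will show that the average of $L(E/K,\chi\psi,1)$ over $\psi\in\Psi$ tends to $1$ as $q\to\infty$.

Write $L(E/K,\chi,s+\frac12)=\sum_\fa c(\fa)\chi(\fa)\Nm\fa^{-s}$, so that $c(\fa)$ is real and $c(\fa)\ll\Nm\fa^\varepsilon$. Choose $\theta\in K$ such that $\mathfrak{c}=\theta\sqrt{D}\,\ff$ is an integral ideal prime to $\ff$. The root number is
\[
W(\chi)=W(E/K)\,\chi(N\cO_K)\frac{g(\chi)^2}{q},\qquad
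g(\chi)=\sum_{x\in(\cO_K/\ff)^\times}\chi(x\mathfrak{c})\,e^{2\pi i\Tr(\theta x)}.
\]
The approximate functional equation \cite[Thm.~5.3]{IK} gives
\begin{equation}\label{eq:AFE}
L(E/K,\chi,1)=\sum_\fa\frac{c(\fa)\chi(\fa)}{\Nm\fa^{1/2}}\,U\Bigl(\frac{\Nm\fa}{q^{3/2}}\Bigr)
+W(\chi)\sum_\fa\frac{c(\fa)\overline\chi(\fa)}{\Nm\fa^{1/2}}\,U\Bigl(\frac{\Nm\fa}{C^2q^{1/2}}\Bigr),
\end{equation}
where $C=N|D|/4\pi^2$ and $U(y)=\frac{1}{2\pi i}\int_{(2)}\Gamma(1+u)^2y^{-u}\frac{du}{u}$. We have $U(y)=1+O(y^{1/2})$, and $U$ decreases rapidly at infinity.

\emph{The first sum.} Averaging over $\psi$ keeps only the ideals whose class lies in $B$. The unit ideal contributes $1+o(1)$. For any other such ideal we have $\fa^b=(\beta)$ with $\beta\equiv1\pmod\ff$ and $\beta\neq1$. Then $|\beta|\geqslant\sqrt q-1$, so $\Nm\fa\gg q^{1/b}$.

The integral ideals in the ray class of $\fa_0$ have the form $\beta\fa_0$ with $\beta\in1+\ff\fa_0^{-1}$, and distinct such $\beta$ are at distance at least $(q/\Nm\fa_0)^{1/2}$ in $\bC$. Hence a ray class contains $O(1+y/q)$ integral ideals of norm at most $y$. Summing over dyadic ranges, the ideals $\fa\neq\cO_K$ contribute $O(q^{-1/(3b)}+q^{-1/4+\varepsilon})$.

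\emph{The second sum.} For $\fa$ prime to $\ff$, expanding the Gauss sums gives
\[
\biggl|\frac1{|\Psi|}\sum_{\psi\in\Psi}W(\chi\psi)\overline{\chi\psi}(\fa)\biggr|
\leqslant\frac1q\sum_z\biggl|\sum_{x\in(\cO_K/\ff)^\times}e^{2\pi i\Tr(\theta(x+zx^{-1}))}\biggr|.
\]
Here $z$ runs over the elements of $(\cO_K/\ff)^\times$ for which the class of $zN\mathfrak{c}^2\fa^{-1}$ lies in $B$, and there are at most $b\,|\cO_K^\times|$ of these. Write $\ff=\ff_0\ff_1$ with $\ff_0\mid\mathfrak{m}$ and $\ff_1$ supported on the $\pp_i$, so that $\cO_K/\ff_1\simeq\bZ/\Nm\ff_1$. By the Chinese remainder theorem, the inner sum is the product of a bounded sum and a classical Kloosterman sum modulo $\Nm\ff_1$ with unit arguments. It is therefore $O(q^{1/2+\varepsilon})$ by \cite[Cor.~11.12]{IK}. The second sum in \eqref{eq:AFE} has effective length $q^{1/2}$, so its average is $O(q^{-1/4+2\varepsilon})$.

Thus the average is $1+o(1)$, which proves the theorem.
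\end{proof}

\section{Anticyclotomic Iwasawa theory}

Fix $n_0$ such that $K_{n_0}/K$ is ramified above $p$. For $n\geqslant n_0$ the faithful characters of $G_n$ have conductor $p^{k(n)}\cO_K$, where $k(n)\geqslant2$ and $k(n+1)=k(n)+1$. They have the same sign $(-1)^{k(n)}$ at $\pp$ and at $\pb$, which we also call the \emph{sign of $n$}.

For coefficients in $V$, $T$ or $E[p]$, we write $\langle\;,\;\rangle_\qq$ for the sum of the local Tate pairings at the primes of $K_n$ above $\qq$. This pairing on $H^1(K_{n,\qq},-)$ is $G_n$-invariant. It is symmetric, because the Weil pairing and the cup product in degree one are both skew-symmetric.

\subsection{Generic Selmer ranks}

\begin{thm}[Cornut--Vatsal, Nekov\'a\v{r}]\label{thm:CV}
Assume that $E$ does not have complex multiplication. For all but finitely many finite order characters $\chi$ of $\Gamma^\ac$, the following holds. In the definite case $H^1_f(K,V_\chi)=0$. In the indefinite case $H^1_f(K,V_\chi)$ is one-dimensional and is the $\chi$-part of $E(K_n)\otimes\bQ_p(\chi)$, where $p^n$ is the order of $\chi$.
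\end{thm}

\begin{proof}
By \cite[Thms.~1.4, 1.5]{CV}, for each large $n$ there is a character $\chi$ of $\Gamma^\ac$ of order $p^n$ such that $L(E/K,\chi,s)$ vanishes at $s=1$ to order $0$ in the definite case, and to order $1$ in the indefinite case. For this $\chi$ the conclusion is \cite[Thm.~A]{Nek12} in the first case. In the second it follows from the Gross--Zagier formula \cite{YZZ} and \cite[Thm.~3.2]{Nek07}. The hypotheses on the Galois image in these results hold by Serre's open image theorem. All characters of order $p^n$ are conjugate over $\bQ_p$, so the conclusion holds for each of them.
\end{proof}

\begin{lem}\label{lem:loc}
In the indefinite case of Theorem~\ref{thm:CV}, localization at $\qq$ is injective on $H^1_f(K,V_\chi)$ for all but finitely many $\chi$.
\end{lem}

\begin{proof}
For large $n$, the part of $E(K_n)\otimes\bQ$ on which $G_n$ acts through faithful characters is isomorphic to $\bQ(\mu_{p^n})$. After tensoring with $\bQ_p$ it remains an irreducible $G_n$-module. Its map to $H^1(K_{n,\qq},V)$ is nonzero, since a point of infinite order has nonzero $p$-adic logarithm. So this map is injective.
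\end{proof}

\begin{lem}\label{lem:transverse}
For all but finitely many finite order characters $\chi$ of $\Gamma^\ac$, the maps $\Col^+_\qq$ and $\Col^-_\qq$ have zero common kernel on $H^1(K_\qq,V_\chi)$.
\end{lem}

\begin{proof}
Otherwise the determinant of $(\Col^+_\qq,\Col^-_\qq)$ is zero in $\Lambda^\ac$, and both maps kill some nonzero
\[
z\in H_\qq\otimes\Lambda^\ac=\varprojlim_nH^1(K_{n,\qq},T).
\]
By Proposition~\ref{prop:Col}, the specialization of $z$ at every ramified $\chi$ lies in $H^1_f$. After multiplying $z$ by a nonzero element of $\Lambda^\ac$, the same is true at the finitely many unramified $\chi$. Then $z$ is a norm-compatible sequence of points in the $p$-adic completions of the groups $E(K_{n,\qq})$. By Tate duality, the group of such sequences is dual to $\varinjlim_nH^1(K_{n,\qq},E)[p^\infty]$. This limit is zero for a curve with supersingular reduction in a ramified $\bZ_p$-extension \cite[\S\S3--4]{CG}, a contradiction.
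\end{proof}

\subsection{Heegner points modulo $p$}\label{sec:HP}

For the rest of this section we assume the hypotheses of Theorem~B. Since $E[p]$ is irreducible and $p\nmid2N$, we can fix a parametrization $X_0(N)\rightarrow E$ whose Manin constant is prime to $p$ \cite[Cor.~4.1]{Maz78}. Let $P[m]\in E(K[m])$ be the usual Heegner point over the ring class field of conductor $m$. For $n\geqslant n_0$ put
\[
y_n=\Tr_{K[p^{k(n)}]/K_n}P[p^{k(n)}]\in E(K_n).
\]
As $a_p=0$, the norm relations for Heegner points give
\begin{equation}\label{eq:norm}
\Tr_{K_n/K_{n-1}}\,y_n=-y_{n-2}\qquad(n\geqslant n_0+2).
\end{equation}

Fix an embedding $\overline\bQ\hookrightarrow\overline\bQ_p$ inducing $\qq$, and let $\log$ be the corresponding logarithm for a N\'eron differential. Let $\hat E(K_{n,\qq})$ be the $p$-adic completion of $E(K_{n,\qq})$. By supersingularity it is the group of points of the formal group. For a faithful character $\chi$ of $G_n$, define
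\[
\ell_\chi:\hat E(K_{n,\qq})\longrightarrow\overline\bQ_p,\qquad\ell_\chi(x)=\sum_{\sigma\in G_n}\chi(\sigma)\log(\sigma x).
\]

\begin{thm}[Bertolini--Darmon--Prasanna, Castella--Hsieh, Hsieh]\label{thm:BDP}
There is an integer $\lambda\geqslant0$ such that, for both $\qq$, all large $n$, and all faithful characters $\chi$ of $G_n$,
\[
\ord_p\,\ell_\chi(y_n)\leqslant\frac{k(n)}2+\frac\lambda{\varphi(p^n)}.
\]
\end{thm}

\begin{proof}
Let $\mathcal{L}\in\hat{\bZ}_p^{\rm ur}[[\Gamma^\ac]]$ be the square-root $p$-adic $L$-function of \cite{BDP,CH} attached to $\qq$. By \cite[Thm.~4.9]{CH}, recalled in \cite[\S4.2]{CCSS}, its value at $\chi^{-1}$ is a unit times $p^{-k(n)}\,\mathfrak{g}\,\ell_\chi(y_n)$. Here $\mathfrak{g}$ is a primitive Gauss sum modulo $p^{k(n)}$, which has valuation $k(n)/2$. Since $E[p]$ is absolutely irreducible over $K$, the $\mu$-invariant of $\mathcal{L}$ is zero by \cite[Thm.~B]{Hsi}. Now apply Weierstrass preparation.
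\end{proof}

The next lemma shows that this valuation is almost the least possible.

\begin{lem}\label{lem:resolvent}
For $n\geqslant n_0$ and every $x\in\hat E(K_{n,\qq})$, we have $\ord_p\,\ell_\chi(x)\geqslant k(n)/2$.
\end{lem}

\begin{proof}
Put $k=k(n)$ and let $\zeta$ be a primitive $p^k$-th root of unity. The completion of $K_n$ lies in $W[\zeta][1/p]$, where $W$ is the ring of integers of a finite unramified extension of $\bQ_p$. The group $(\bZ/p^k)^\times$ maps onto the inertia subgroup of $G_n$ with kernel of order $p-1$, and $\chi$ pulls back to a primitive character. Splitting $\ell_\chi$ into cosets of inertia, it suffices to show that the operator
\[
\rho=\sum_{a\in(\bZ/p^k)^\times}\chi(a)\sigma_a
\]
sends $\log(u)$ to an element of valuation at least $k/2$, for $u$ in the maximal ideal of $W[\zeta]$.

Each $\rho(\zeta^i)$ is zero or a unit times a primitive Gauss sum. So $\rho(W[\zeta])$ consists of elements of valuation at least $k/2$, and $\rho$ kills $W[\zeta^p]$. Now $\log(u)=\sum_jc_ju^j/j$ with $c_j\in\bZ_p$. From $u^p\in W[\zeta^p]+pW[\zeta]$ we get $u^j\in W[\zeta^p]+jW[\zeta]$ for all $j\geqslant1$. Hence every $\rho(u^j/j)$ lies in $\rho(W[\zeta])$.
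\end{proof}

Let $\gamma$ be a topological generator of $\Gamma^\ac$, and put
\[
t=\gamma-\gamma^{-1},\qquad\Omega=\bF_p[[\Gamma^\ac]]=\bF_p[[t]],\qquad\Omega_n=\bF_p[G_n]=\Omega/t^{p^n}.
\]
By Shapiro's lemma, $H^1(K_{n,\qq},E[p])=H_\qq\otimes\Omega_n$ is free of rank $2$ over $\Omega_n$. The pairing $\langle\;,\;\rangle_\qq$ on it is perfect, and the adjoint of $t$ is $-t$. For $n_0\leqslant m\leqslant n$, let $\bar y_m\in H^1(K_n,E[p])$ be the Kummer class of $y_m$, and let
\[
Y_{n,\qq}=\Omega_n\,\bar y_{n,\qq}+\Omega_n\,\bar y_{n-1,\qq}\subset H^1(K_{n,\qq},E[p]).
\]
All dimensions below are over $\bF_p$.

\begin{prop}\label{prop:length}
Put $e_n=\varphi(p^n)+p^{n-2}$. For large $n$, the classes $\bar y_n$ and $\bar y_{n-1}$ are killed by $t^{e_n}$, and
\[
\dim\Omega_n\,\bar y_{n,\qq}\geqslant\varphi(p^n)-\lambda,\qquad
\dim Y_{n,\qq}\geqslant e_n+(p-2)p^{n-2}-2\lambda.
\]
\end{prop}

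\begin{proof}
By \eqref{eq:norm}, the point $y_n$ is killed by $(\gamma^{p^{n-2}}-1)\Tr_{K_n/K_{n-1}}$, which modulo $p$ is a unit times $t^{e_n}$. The class $\bar y_{n-1}$ is killed by $t^{p^{n-1}}$, and $p^{n-1}\leqslant e_n$.

By Lemma~\ref{lem:resolvent}, the map $p^{-k(n)/2}\ell_\chi$ induces a homomorphism $\hat E(K_{n,\qq})/p\rightarrow\overline\bZ_p/p$. It converts the action of $t$ into multiplication by an element of valuation $1/\varphi(p^n)$. By Theorem~\ref{thm:BDP} it does not kill $t^j\bar y_{n,\qq}$ for $j<\varphi(p^n)-\lambda$. It does kill all points defined over $K_{n-1}$. Therefore
\[
\dim\bigl(Y_{n,\qq}/\Omega_n\,\bar y_{n-1,\qq}\bigr)\geqslant\varphi(p^n)-\lambda,
\]
which implies the first inequality. Restriction from $K_{n-1,\qq}$ to $K_{n,\qq}$ is injective by Lemma~\ref{lem:image}. So the first inequality for $n-1$ gives $\dim\Omega_n\,\bar y_{n-1,\qq}\geqslant\varphi(p^{n-1})-\lambda$. Adding the two bounds gives the second inequality.
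\end{proof}

For $u\in H_\qq\otimes\Omega$, write $u_n$ for its image in $H_\qq\otimes\Omega_n$.

\begin{lem}\label{lem:separate}
If $u_n$ is orthogonal to $Y_{n,\qq}$ for all large $n$, then $u=0$.
\end{lem}

\begin{proof}
If not, write $u=t^au'$ with $u'$ part of an $\Omega$-basis. The orthogonal complement of $\Omega_nu'_n$ is dual to a free $\Omega_n$-module of rank one, so it is isomorphic to $\Omega_n$. It contains $t^aY_{n,\qq}$, which is therefore cyclic. Being killed by $t^{e_n}$, this module has dimension at most $e_n$. Hence $\dim Y_{n,\qq}\leqslant e_n+2a$. Since $p>2$, this contradicts Proposition~\ref{prop:length} for large $n$.
\end{proof}

\begin{lem}\label{lem:sign}
Let $u\in H_\qq\otimes\Omega$ be killed by $\Col^\bullet_\qq$. Then there is an integer $a$ such that $t^au_n$ is orthogonal to $\Omega_n\,\bar y_{m,\qq}$ whenever $n_0\leqslant m\leqslant n$ and $m$ has sign $\bullet$.
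\end{lem}

\begin{proof}
Take a basis $h_1,h_2$ of $H_\qq\otimes\Lambda^\ac$ and put
\[
z=(\gamma^{p^{n_0}}-1)\bigl(\Col^\bullet_\qq(h_2)h_1-\Col^\bullet_\qq(h_1)h_2\bigr).
\]
Then $\Col^\bullet_\qq(z)=0$. We claim that the image $z_n\in H^1(K_{n,\qq},T)$ is orthogonal to all conjugates of $y_m$. The pairing takes values in $\bZ_p$, so we may check this on $\chi$-components.

If $\chi$ has order at most $p^{n_0}$, the component of $z_n$ is zero. If $\chi$ has larger order and sign $-\bullet$, the component of $y_m$ is zero, by \eqref{eq:norm} and induction on $m$. If $\chi$ has larger order and sign $\bullet$, both components lie in $H^1_f$ by Proposition~\ref{prop:Col}. This proves the claim.

Since $\Col^\bullet_\qq$ has finite cokernel, it is nonzero on $H_\qq\otimes\Omega$. So its kernel there has rank one, and the reduction $\bar z$ is a nonzero element of that kernel. Thus $t^au\in\Omega\bar z$ for some $a$.
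\end{proof}

\subsection{Kolyvagin's descent}

We recall the properties of Kolyvagin's classes that we use. See \cite[\S\S4, 6, 7]{Gro}, and \cite{BD} for ring class fields. The construction requires $E$ to have no $p$-torsion over ring class fields, which holds by Lemma~\ref{lem:image}.

Let $\ell\nmid NDp$ be a prime, and suppose that some prime of $K_n(E[p])$ above $\ell$ has Frobenius $\tau$ over $\bQ$. Let $w$ be the prime of $K_n$ below it. Then $\ell$ is inert in $K$, and $\ell\cO_K$ splits completely in $K_n(E[p])$. Evaluation at Frobenius identifies $H^1_{\rm ur}(K_{n,w},E[p])$ with $E[p]$. The derivative of the Heegner point of conductor $\ell p^{k(n)}$ gives a class $\kappa\in H^1(K_n,E[p])$, unramified outside $Np\ell$, such that
\begin{equation}\label{eq:Kol}
\langle s,(\sigma\kappa)_w\rangle_w=\bigl[s,J((\sigma\bar y_n)_w)\bigr]
\qquad\textrm{for all $s\in H^1_{\rm ur}(K_{n,w},E[p])$ and $\sigma\in G_n$.}
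\end{equation}
Here $[\;,\;]$ is a nonzero alternating $\bF_p$-valued form on $E[p]$, and $J$ is an automorphism of $E[p]$ commuting with $\tau$.

\begin{prop}\label{prop:strict}
A class $x\in H^1(G_\Sigma,\bT_\Omega)$ with $x_v=0$ for all $v\mid Np$ is zero.
\end{prop}

\begin{proof}
Suppose that $x\neq0$. We view $x$ as a norm-compatible sequence of classes $x_n\in H^1(K_n,E[p])$. Replacing $x$ by one of $x\pm\tau x$, we may assume that it is an eigenvector for $\tau$. The $\Omega$-module $H^1(G_\Sigma,\bT_\Omega)$ is free by Proposition~\ref{prop:det}(1), and its reduction modulo $t^{p^n}$ embeds in $H^1(K_n,E[p])$. So there is a constant $a$ with $\dim\Omega_nx_n\geqslant p^n-a$ for all $n$.

Fix a large $n$. We have $\tau\bar y_n=\pm\sigma\bar y_n$ for some $\sigma\in G_n$ \cite[Prop.~5.3]{Gro}. Since $G_n$ has odd order, some translate $y$ of $\bar y_n$ is an eigenvector for $\tau$. Put
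\[
\cM=\Omega_nx_n+\Omega_ny,\qquad Q_+=\cM/\Omega_ny,\qquad Q_-=\cM/\Omega_nx_n,\qquad d_\pm=\dim Q_\pm.
\]
Localization at $\pp$ kills $\Omega_nx_n$. By Proposition~\ref{prop:length}, it follows that $d_-\geqslant\varphi(p^n)-\lambda$ and
\[
\dim(\Omega_nx_n\cap\Omega_ny)\leqslant e_n-(\varphi(p^n)-\lambda)=p^{n-2}+\lambda.
\]
Hence $d_+\geqslant p^n-a-p^{n-2}-\lambda$, and for $n$ large enough
\begin{equation}\label{eq:dims}
(d_+-1)+(d_--1)>p^n.
\end{equation}

\emph{Choice of two functionals.} Each $Q_\pm$ is generated by an eigenvector $g$ for $\tau$. Since $\tau t=-t\tau$, its basis $g,tg,\dots,t^{d_\pm-1}g$ consists of eigenvectors with alternating signs. So one of the last two coordinate functions, call it $h_\pm:Q_\pm\rightarrow\bF_p$, satisfies $h_\pm\circ\tau=\pm h_\pm$. The largest submodule of $Q_\pm$ killed by $h_\pm$ has dimension at most one. Therefore the image $I_\pm$ of the map
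\[
Q_\pm\longrightarrow\bF_p^{G_n},\qquad s\longmapsto(h_\pm(\sigma s))_{\sigma\in G_n}
\]
has dimension at least $d_\pm-1$. Let $b_+,b_-$ be a basis of $E[p]$ with $\tau b_\pm=\pm b_\pm$. Then
\[
h:\cM\longrightarrow E[p],\qquad h(s)=h_+(s)b_++h_-(s)b_-
\]
commutes with $\tau$.

\emph{Choice of a prime.} Let $F=K_n(E[p])$ and let $F_\cM/F$ be the extension cut out by $\cM$, which is Galois over $\bQ$. By Lemma~\ref{lem:image}, the group $\Gal(F/K_n)$ contains $-1$ and acts absolutely irreducibly on $E[p]$. Thus restriction to $F$ is injective on $\cM$, and evaluation of cocycles gives
\[
\Gal(F_\cM/F)\simeq{\rm Hom}(\cM,E[p]),
\]
as in \cite[Props.~9.1, 9.3]{Gro}. The element $g_0$ corresponding to $\frac12h$ commutes with $\tau$, so $(\tau g_0)^2$ corresponds to $h$. By Chebotarev's theorem, $\tau g_0$ is the Frobenius of a prime above some $\ell\nmid NDp$. With $w$ as above, we then have $s_w=h(s)$ for all $s\in\cM$.

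\emph{Reciprocity.} Let $\kappa$ be the class attached to $\ell$, translated so that \eqref{eq:Kol} holds with $y$ in place of $\bar y_n$. Let $s\in\Omega_nx_n$ and $\alpha\in\Omega_n$. The class $s$ is trivial above $Np$, and both $s$ and $\alpha\kappa$ are unramified outside $Np\ell$. So only the primes above $\ell$ contribute to the global reciprocity law, which reads
\[
0=\sum_{\sigma\in G_n}\bigl[h(\sigma s),Jh(\sigma\alpha y)\bigr]
=[b_+,Jb_-]\sum_{\sigma\in G_n}h_+(\sigma s)\,h_-(\sigma\alpha y).
\]
Since $Jb_-$ is a nonzero multiple of $b_-$, the first factor is nonzero. Thus $I_+$ and $I_-$ are orthogonal for the standard pairing on $\bF_p^{G_n}$, contradicting \eqref{eq:dims}.
\end{proof}

\section{Main results}

We now prove Theorems~A--D. The case of equal signs is well known.

\begin{prop}\label{prop:equal}
The elements $\cD^{+,+}$ and $\cD^{-,-}$ are nonzero.
\end{prop}

\begin{proof}
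Apply Rohrlich's theorem \cite{Roh} and \cite[Thm.~14.2]{Kat} to $E$ and to its twist by $K$. They give $H^1_f(K,V_\chi)=0$ for all but finitely many finite order characters $\chi$ of the cyclotomic $\bZ_p$-extension of $K$. The ramified ones have the same sign at $\pp$ and $\pb$, and each sign occurs infinitely often. Now use \eqref{eq:BK} and Proposition~\ref{prop:det}(2).
\end{proof}

By Propositions~\ref{prop:det}(3) and \ref{prop:equiv}, Theorem~A is thus reduced to the nonvanishing of $\cD^{+,-}$ and $\cD^{-,+}$. Exchanging $\pp$ and $\pb$, it is enough to treat $\cD^{+,-}$, here and in Theorem~B. For Theorem~A we will show that $S^{+,-}(\chi)=0$ for some character $\chi$ of $\Gamma^\ac$ of sign $+$.

If $\chi$ has order $p^n$, we identify $H^1(K,V_\chi)$ with the $\chi$-eigenspace of $H^1(K_n,V)\otimes\bQ_p(\chi)$, and likewise locally. The local cohomology of $V$ vanishes away from $p$, so global reciprocity gives
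\begin{equation}\label{eq:rec}
\langle x,x'\rangle_\pp+\langle x,x'\rangle_\pb=0\qquad\textrm{for $x\in H^1(K,V_\chi)$, $x'\in H^1(K,V_{\chi^{-1}})$.}
\end{equation}

\subsection{Indefinite case}

\begin{proof}[Proof of Theorem~A in the indefinite case]
Choose $\chi$ of sign $+$ such that the conclusions of Theorem~\ref{thm:CV} and Lemmas~\ref{lem:loc} and \ref{lem:transverse} hold for $\chi^{\pm1}$. Let $x\in S^{+,-}(\chi)$, and let $P$ generate $H^1_f(K,V_{\chi^{-1}})$. Since $x_\pp$ lies in $H^1_f$, equation \eqref{eq:rec} gives $\langle x,P\rangle_\pb=0$. As $P_\pb\neq0$, it follows that $x_\pb\in H^1_f(K_\pb,V_\chi)$.

So $x_\pb$ is killed by $\Col^+_\pb$ as well as by $\Col^-_\pb$, and $x_\pb=0$ by Lemma~\ref{lem:transverse}. Then $x$ is an element of $H^1_f(K,V_\chi)$ which is trivial at $\pb$, and $x=0$ by Lemma~\ref{lem:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We show that $S^{+,-}(\Omega)=0$. Let $x$ be an element of this module. Since $H^1(G_\Sigma,\bT_\Omega)$ is torsion-free, we are free to multiply $x$ by powers of $t$.

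A prime $v\mid N$ is split over $\bQ$, and hence finitely decomposed in the anticyclotomic $\bZ_p$-extension. So $H^1(K_v,\bT_\Omega)$ is an inverse limit of groups of bounded order, and is finite. We may therefore assume that $x_v=0$ for all $v\mid N$. Global reciprocity over $K_n$ then gives
\[
\langle x_n,\sigma\bar y_m\rangle_\pp+\langle x_n,\sigma\bar y_m\rangle_\pb=0\qquad(n_0\leqslant m\leqslant n,\ \sigma\in G_n).
\]
By Lemma~\ref{lem:sign} we may also assume that the first term vanishes whenever $m$ has sign $+$, and that the second vanishes whenever $m$ has sign $-$. Then both terms vanish for every $m$.

Thus $x_{n,\qq}$ is orthogonal to $Y_{n,\qq}$ for both $\qq$ and all $n>n_0$. Lemma~\ref{lem:separate} gives $x_\pp=x_\pb=0$, and Proposition~\ref{prop:strict} gives $x=0$.

By Proposition~\ref{prop:det}(2), the image of $\cD^{+,-}$ in $\Omega$ is nonzero. In particular $p\nmid\cD^{+,-}$, and the first assertion follows from Proposition~\ref{prop:det}(3).

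For the second assertion, let $L/K$ be a $\bZ_p$-extension and put $\Lambda_L=\bZ_p[[\Gal(L/K)]]$. As $L$ varies, the kernels of the maps $\Lambda/p\rightarrow\Lambda_L/p$ are distinct primes of height one. So for all but finitely many $L$ the element $\cD^{+,-}$ is nonzero in $\Lambda_L/p$. For such $L$, Proposition~\ref{prop:det}(1) shows that $H^2(G_\Sigma,\bT_{\Lambda_L})$ is finitely generated over $\bZ_p$. By Poitou--Tate duality, the dual of the fine Selmer group of $E$ over $L$ is a submodule of it.
\end{proof}

\subsection{Definite case}

\begin{proof}[Proof of Theorem~A in the definite case]
By Theorem~\ref{thm:CV} and \eqref{eq:BK}, the element $\cD^{-,-}$ is nonzero at some character of $\Gamma^\ac$ of sign $-$. Its image in $\Lambda^\ac$ is therefore nonzero and has finitely many zeros. So we can choose $\chi$ of sign $+$ with
\[
H^1_f(K,V_\chi)=0\qquad\textrm{and}\qquad S^{-,-}(\chi)=0.
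\]

Let $x\in S^{+,-}(\chi)$. Since $\Gal(K_n/\bQ)$ is dihedral, we have $\tau x\in H^1(K,V_{\chi^{-1}})$. The local pairings are symmetric and compatible with $\tau$, which exchanges $\pp$ and $\pb$. Hence
\[
\langle x,\tau x\rangle_\pb=\langle\tau x,x\rangle_\pp=\langle x,\tau x\rangle_\pp,
\]
and \eqref{eq:rec} gives $\langle x,\tau x\rangle_\pp=0$.

Suppose that $x_\pp\neq0$. Then $x_\pp$ spans $H^1_f(K_\pp,V_\chi)$, and so $(\tau x)_\pp\in H^1_f(K_\pp,V_{\chi^{-1}})$. Applying $\tau$, we get $x_\pb\in H^1_f(K_\pb,V_\chi)$. This puts $x$ in $H^1_f(K,V_\chi)=0$, which is absurd. So $x_\pp=0$. But then $x\in S^{-,-}(\chi)=0$.
\end{proof}

\subsection{Mordell--Weil groups}

\begin{lem}\label{lem:fg}
Assume that $E$ does not have complex multiplication, and let $L/K$ be an abelian extension. If only finitely many characters of $\Gal(L/K)$ occur in $E(L)\otimes\bC$, then $E(L)$ is finitely generated.
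\end{lem}

\begin{proof}
Let $F/K$ be the finite extension cut out by these characters. For $P\in E(L)$ and $\sigma\in\Gal(L/F)$, the point $\sigma P-P$ is torsion. By Serre's open image theorem \cite{Ser}, the group $E(L)_{\rm tors}$ is finite, say of order $e$. Multiplication by $e$ then maps $E(L)$ into $E(F)$ with finite kernel.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $\varrho$ be an odd, irreducible, two-dimensional Artin representation of $G_\bQ$ of conductor prime to $N$. Bertolini--Darmon--Rotger \cite[Thm.~A]{BDR} prove that if $L(E,\varrho,1)\neq0$, then $\varrho$ does not occur in $E(\overline\bQ)\otimes\bC$.

Let $\chi$ be a character of the ray class field $L$ in the statement, of conductor $\ff$. The representation ${\rm Ind}_K^\bQ\chi$ is odd, and its conductor $|D|\Nm\ff$ is prime to $N$. For all but finitely many $\chi$ it is irreducible, because $\ff\neq\overline\ff$, and $L(E/K,\chi,1)\neq0$ by Theorem~\ref{thm:nonvan}. By Frobenius reciprocity, these $\chi$ do not occur in $E(L)\otimes\bC$. Lemma~\ref{lem:fg} completes the proof.
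\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $\gamma_\qq\neq1$ be an element of the inertia group of $\qq$ in $\Gamma$, and put
\[
\cD=(\gamma_\pp-1)(\gamma_\pb-1)\prod_{\bullet,\circ}\cD^{\bullet,\circ}.
\]
We have shown that $\cD\neq0$. If $\chi(\cD)\neq0$, then $\chi$ is ramified at both $\pp$ and $\pb$, and $H^1_f(K,V_\chi)=0$ by \eqref{eq:BK} and Proposition~\ref{prop:det}(2). For every $\chi$ we have $\dim H^1_f(K,V_\chi)\leqslant r+2$. So for any finite extension $F$ of $K$ in $K_\infty$,
\begin{equation}\label{eq:corank}
{\rm corank}_{\bZ_p}{\rm Sel}_{p^\infty}(E/F)=\sum_\chi\dim H^1_f(K,V_\chi)\leqslant(r+2)\cdot\#\{\chi:\chi(\cD)=0\},
\end{equation}
where $\chi$ runs over the characters of $\Gal(F/K)$.

Write $\cD=p^\mu\cD_1$ with $p\nmid\cD_1$. As in the proof of Theorem~B, there is a basis $\gamma_1,\gamma_2$ of $\Gamma$ such that $\cD_1$ is nonzero in $\Lambda/(p,\gamma_1-1)=\bF_p[[\gamma_2-1]]$. Let $\delta$ be its order of vanishing there. By Weierstrass preparation, for each value of $\chi(\gamma_1)$ at most $\delta$ values of $\chi(\gamma_2)$ give $\chi(\cD)=0$. For $F=F_n$ the right side of \eqref{eq:corank} is therefore at most $(r+2)\delta p^n$, which proves (1).

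For all but finitely many $\bZ_p$-extensions $L/K$, the image of $\cD$ in $\Lambda_L$ is nonzero, and so vanishes at only finitely many characters. Then \eqref{eq:corank} and Lemma~\ref{lem:fg} give (2).
\end{proof}

\end{document}
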